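\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\kt}{\rangle}
\newcommand{\br}{\langle}

\begin{document}

\title{On the entropy of unitary singlets \\ and the free sharing of entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three systems of large dimension $d$ can be in a state in which each pair has nearly the greatest possible entanglement of formation, $\log d$. Dennison and Wootters asked in 2001 whether this is possible for every number $n$ of systems. It is proved here that it is. Explicit pure states of $n$ qudits are given in which every pair has entanglement of formation, and even entanglement cost, $(1-o(1))\log d$. For large $n$, earlier constructions reach only a fraction of order $1/\log n$ of this value. The result follows from an entropy bound that holds for {\it all} pure states of a rectangular array of qubits that are unchanged when one and the same unitary is applied to every row.
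\end{abstract}

\maketitle

A system that is maximally entangled with one partner is uncorrelated with all others. For qubits this monogamy has strong quantitative forms \cite{CKW,OV}, and the entanglement that every pair in a large collection can have is very small. In higher dimensions there are monogamy inequalities for measures such as the squashed entanglement \cite{KW}. Much less is known about the entanglement needed to {\it make} a state. This is measured by the entanglement of formation $E_F(\rho)$, the least average entropy of entanglement in a decomposition of $\rho$ into pure states \cite{BDSW}, and by the entanglement cost $E_C(\rho)=\lim_{t\to\infty} E_F(\rho^{\otimes t})/t\le E_F(\rho)$ \cite{HHT}.

Dennison and Wootters \cite{DW} defined $E_{\max}(n,d)$ as the maximum, over all states of $n$ systems of dimension $d$, of the smallest $E_F$ of a pair. It is at most $\log d$, all logarithms being to base 2. They asked whether $E_{\max}(n,d)/\log d$ tends to 1 as $d\to\infty$ for every $n$, in which case entanglement could be said to be freely shareable in large dimension (see also \cite{AI}). For $n=3$ this follows from the work of Hayden, Leung and Winter on random states \cite{HLW}, and Lancien {\it et al.}\ \cite{Lancien} showed that neither $E_F$ nor $E_C$ obeys a nontrivial dimension independent monogamy inequality for three parties. The argument for random states needs the discarded systems to be smaller than the pair, which fails from $n=4$ on. For general $n$, separate maximally entangled pairs give the fraction $1/(n-1)$. Tensor powers of the antisymmetric state give a fraction of order $1/\log n$, by a bound of Christandl, Schuch and Winter \cite{CSW}. As far as we know, nothing better has been obtained for large $n$, although free sharing does occur in quantum theory over the real numbers \cite{Rebits}.

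The question is answered here in the affirmative. For all $n\ge2$ and $d\ge3$ there is a pure state of $n$ qudits in which every pair satisfies
\begin{equation}
\label{main}
E_F\ge E_C\ge \left[1-K\left(\frac{n}{\log\log d}\right)^{1/33}\right]\log d .
\end{equation}
Throughout, $K$ denotes an absolute constant whose value may change from one formula to the next. Thus $E_{\max}(n,d)/\log d\to1$ for every fixed $n$, and indeed whenever $n=o(\log\log d)$. The proof is self-contained apart from textbook properties of the von Neumann entropy $S$, such as strong subadditivity and Pinsker's inequality.

Consider an array of qubits with $N$ rows and $m$ columns. Call a gate {\it transversal} if it applies the same unitary $W$ to each row, and call a unit vector $\chi$ a {\it singlet} if
\begin{equation}
\label{singlet}
W^{\otimes N}\chi=\chi\quad\mbox{for all } W\in SU(2^m).
\end{equation}
Any transversal gate fixes a singlet up to a phase. The phase is 1 if $W$ is a permutation matrix on some columns and the identity on at least one other, since then $\det W=1$. Singlets exist whenever $2^m$ divides $N$: put each group of $2^m$ rows in the totally antisymmetric state. The central claim is that in {\it every} singlet, whatever $N$ may be, any set $X$ of $j\le m/2$ full columns is nearly maximally mixed in the sense that
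\begin{equation}
\label{entropy}
S(X)\ge N\left(j-Kj^{32/33}\right).
\end{equation}

To see that this implies Eq.~(\ref{main}), take a singlet with $m=n\ell$ and give $\ell$ columns to each party. By Eq.~(\ref{singlet}) the state $\rho$ of any two parties satisfies $W^{\otimes N}\rho=\rho$ for all $W\in SU(2^{2\ell})$. Hence each unit vector in the support of $\rho^{\otimes t}$ is a singlet with $tN$ rows and $2\ell$ columns. Only such vectors occur in a decomposition of $\rho^{\otimes t}$, and Eq.~(\ref{entropy}) gives
\begin{equation}
\label{cost}
E_C(\rho)\ge N\ell\,(1-K\ell^{-1/33}).
\end{equation}
Given $n$ and $d$, let $\ell=\lfloor(\log\log d)/2n\rfloor$. If $\ell=0$, Eq.~(\ref{main}) is trivial for $K\ge2$. Otherwise let $N$ be the largest multiple of $2^{n\ell}$ with $N\ell\le\log d$, so that the qubits of a party fit into a qudit. As $\log d\ge 2^{2n\ell}$, one has $N\ell\ge(1-\ell\,2^{-n\ell})\log d$, and Eq.~(\ref{main}) follows.

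The rest of the work is the proof of Eq.~(\ref{entropy}), for a singlet $\chi$ that is fixed from now on. Write $\pi$ for a maximally mixed state, and define the {\it deficit} of a system $P$ given $Q$ by
\[
\Delta(P|Q)=\log\dim P-S(P|Q)=D(\rho_{PQ}\|\pi_P\otimes\rho_Q),
\]
$D$ being the relative entropy. It is nonnegative, it does not increase when $P$ is measured in a basis, and
\begin{equation}
\label{chain}
\begin{split}
\Delta(PP'|Q)&=\Delta(P|Q)+\Delta(P'|PQ),\\
\Delta(P|QQ')&=\Delta(P|Q)+I(P:Q'|Q),
\end{split}
\end{equation}
where $I\ge0$ is the conditional mutual information. Enlarging either argument therefore cannot decrease it. For a column or a set of columns $Y$, let $Y_R$ denote its qubits in the rows $R$. A random set of rows has {\it density} $u$ if it contains each row independently with probability $u$. For such an $R$, a set $X$ of $j$ columns, and one further column $Y$, put
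\begin{equation}
\delta(j,u)=\frac1N\,\Ex\,\Delta(Y_R|X)\in[0,2].
\end{equation}
Permutations of the columns are transversal, so the choice of $X$ and $Y$ does not matter, and $\delta$ is nondecreasing in $j$ and $u$. By Eq.~(\ref{chain}),
\begin{equation}
\label{sum}
Nj-S(X)=N\sum_{i=0}^{j-1}\delta(i,1).
\end{equation}
The case $u=1/2$ is treated first, and the density is then raised to 1.

Both steps use a continuity estimate for the entropy with respect to a Wasserstein distance, of the kind found in \cite{PW,DMTL}. Let $\rho$ and $\rho'$ be states of $Q_1\cdots Q_M X$, where each $Q_t$ has at most two qubits and $X$ is any finite dimensional system. Suppose that $\rho-\rho'=\sum_t\Gamma_t$, with $\Gamma_t$ Hermitian, $\tr_{Q_t}\Gamma_t=0$ and $\sum_t\|\Gamma_t\|_1\le wM$. Then, with $Q=Q_1\cdots Q_M$,
\begin{equation}
\label{cont}
|\Delta(Q|X)_\rho-\Delta(Q|X)_{\rho'}|\le M\,\omega(w),
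\end{equation}
where
\[
\omega(w)=\inf_{0<p\le1}\left[h(p)+4p+w\log(16/p)\right]
\]
and $h$ is the binary entropy. The function $\omega$ is concave and nondecreasing, and the choice $p=w$ shows that $\omega(w)=O(w\log(1/w))$ as $w\to0$.

For the proof, note that $\rho_X=\rho'_X$, and restrict $X$ to the support of this state. Let $\mathcal D$ replace each $Q_t$ by $\pi$, independently with probability $p$. This is a random Pauli operation whose distribution has entropy at most $M[h(p)+4p]$. With $\tau=\mathcal D\rho'$, which has full rank, it follows that $S(\rho)\le S(\mathcal D\rho)$ and $S(\tau)\le S(\rho')+M[h(p)+4p]$. The state $\tau_t=\pi_{Q_t}\otimes\tr_{Q_t}\tau$ is the average of at most 16 Pauli conjugates of $\tau$, one of which is $\tau$ itself. Hence $p\,\tau_t\le\tau\le16\,\tau_t$, and operator monotonicity of the logarithm gives $\|\log\tau-\log\tau_t\|\le\log(16/p)$. Since $\log\tau_t$ acts trivially on $Q_t$ and $\tr_{Q_t}\mathcal D\Gamma_t=0$,
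\[
\begin{split}
S(\mathcal D\rho)&\le-\tr\,(\mathcal D\rho)\log\tau\\
&=S(\tau)-\sum_t\tr\,(\mathcal D\Gamma_t)(\log\tau-\log\tau_t)\\
&\le S(\tau)+wM\log(16/p).
\end{split}
\]
Thus $S(\rho)-S(\rho')\le M\omega(w)$, and exchanging $\rho$ and $\rho'$ proves Eq.~(\ref{cont}).

The claim for density one half is that, for any integer $k\ge1$,
\begin{equation}
\label{half}
\delta(j,1/2)\le\omega(14\,k^{-1/4})\quad\mbox{if } m-2j\ge5k^2 .
\end{equation}
The idea is to show that whatever one region of the array can predict about a given row, a disjoint region can predict as well. For noncommuting observables this is possible only if the predictions are poor.

Fix a row $s$, a block $B$ of $k$ columns, and a Hermitian Pauli string $f$, other than the identity, on the $k$ qubits $B_s$. For a set $Q$ of qubits disjoint from $B_s$, let $g(Q)$ be the orthogonal projection of $f\chi$ onto the real vector space
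\[
\{O\chi:\ O=O^\dagger \mbox{ acts only on } Q\},
\]
the inner product being $\mathrm{Re}\,\br\cdot,\cdot\kt$. This is the least squares estimate of $f$ from $Q$ \cite{Personick}. Clearly $\|g(Q)\|\le1$, and for $Q\subset Q'$
\begin{equation}
\label{pyth}
\|g(Q')-g(Q)\|^2=\|g(Q')\|^2-\|g(Q)\|^2 .
\end{equation}
The estimate is also covariant. If a unitary $\mathcal U$ fixes $\chi$ and conjugates the operators on $Q$ onto those on $Q'$, then $\mathcal Ug(Q)$ is the estimate of $\mathcal Uf\mathcal U^\dagger$ from $Q'$.

Let $R$ be a uniformly random subset of the rows other than $s$, and $\bar R$ its complement among these rows. For a set $X$ of $i$ columns outside $B$ put $\varphi(i)=\Ex\|g(XB_R)\|^2$. By covariance this does not depend on the choice of $X$, and it is nondecreasing in $i$ with values in $[0,1]$. Among the $k$ numbers $j+a(k+1)$, $0\le a<k$, there is therefore one, say $J$, for which
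\begin{equation}
\label{eps}
\epsilon^2:=\varphi(J+k+1)-\varphi(J)\le1/k .
\end{equation}
The hypothesis $m-2j\ge5k^2$ ensures that $j+k(k+1)$ and $2J$ are at most $m-k$. Number the columns outside $B$, and let $X$ now consist of the first $J$ and $X^+$ of the first $J+k+1$. Write $X^+=XB'C$, where $B'$ has $k$ columns and $C$ is a single column. With $g_R=g(XB_R)$ and $g_R^+=g(X^+B_R)$, Eq.~(\ref{pyth}) gives $\Ex\|g_R^+-g_R\|^2=\epsilon^2$.

The first observation is that $g_R$ hardly depends on $R$. For $c\in\{0,1\}^N$ let $\Pi_c$ project the column $C$ onto $|c\kt$, and let $T_c=\{t:c_t=c_s\}$. Let $F_c$ exchange $B_t$ with $B'_t$ in every row $t\notin T_c$, and put $F=\sum_c\Pi_cF_c$. On the subspace $c_s=a$, the unitary $F$ agrees with the transversal gate that exchanges $B$ and $B'$ in the rows where the bit in $C$ differs from $a$. That gate fixes $\chi$ and commutes with the projector onto $c_s=a$. Hence $F\chi=\chi$. Also $F$ commutes with $f$, because $s\in T_c$.

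Let $b_R$ be the projection of $f\chi$ onto the real space of vectors $\sum_c\Pi_cO_c\chi$, where each $O_c$ is Hermitian and acts only on $XB'B_{R\cap T_c}$. This space is an orthogonal direct sum over $c$, so $\Pi_cb_R$ depends on $R$ only through $R\cap T_c$. If $g_R=O\chi$, the space contains $FOF^\dagger\chi=Fg_R$, whence
\[
\|f\chi-b_R\|\le\|f\chi-Fg_R\|=\|f\chi-g_R\|.
\]
Both $b_R$ and $g_R$ lie in the space that defines $g_R^+$. By Pythagoras $\|g_R^+-b_R\|\le\|g_R^+-g_R\|$, and so $\Ex\|g_R-b_R\|^2\le4\epsilon^2$.

Now take Fourier coefficients, $\hat g_\alpha=\Ex\,(-1)^{|\alpha\cap R|}g_R$ and likewise $\hat b_\alpha$, where $\alpha$ is a set of rows other than $s$. For $\alpha\ne\emptyset$ choose $t\in\alpha$, and let $\Pi$ project onto $c_t\ne c_s$. The vector $\Pi b_R$ does not depend on whether $t\in R$, so $\Pi\hat b_\alpha=0$. On the other hand $\hat g_\alpha$ is obtained from $\chi$ by an operator that does not act on $C$, and so it is fixed by transversal $SU(2)$ rotations of $C$. In any normalized vector with this symmetry, the Pauli matrices of the qubits $C_s$ and $C_t$ satisfy $\br\sigma^z_s\sigma^z_t\kt=\frac13\br\vec\sigma_s\cdot\vec\sigma_t\kt\le\frac13$. As $\Pi=(1-\sigma_s^z\sigma_t^z)/2$, it follows that
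\begin{equation}
\label{third}
\tfrac13\|\hat g_\alpha\|^2\le\|\Pi\hat g_\alpha\|^2\le\|\hat g_\alpha-\hat b_\alpha\|^2 .
\end{equation}
Parseval's identity gives $\sum_{\alpha\ne\emptyset}\|\hat g_\alpha\|^2\le12\epsilon^2$, and therefore
\begin{equation}
\label{rows}
\Ex\|g_R-g_{\bar R}\|^2=4\sum_{|\alpha|\ \mathrm{odd}}\|\hat g_\alpha\|^2\le(7\epsilon)^2 .
\end{equation}

The second observation is that $X$ can be replaced by the disjoint set $X'$ of the columns numbered $J+1,\dots,2J$. For each fixed $R$,
\begin{equation}
\label{cols}
\|g(X'B_R)-g_R\|\le12\eta,\qquad \eta=\|g_R^+-g_R\| .
\end{equation}
This is shown by an averaging argument of the kind used for Kazhdan constants of linear groups \cite{Kazhdan}. There is nothing to prove if $J=0$. Otherwise write the bits of a row in $X$ and $X'$ as $(x,y)\in\mathbb F_2^J\times\mathbb F_2^J$. Invertible linear maps of $(x,y)$, applied transversally, fix $\chi$ and do not act on $B$. By covariance, those that act on $x$ and $y$ separately fix $g_R$. For a binary $J\times J$ matrix $A$, let $\mathcal U_A$ be the transversal gate $(x,y)\mapsto(x,y+Ax)$. The controlled NOT from column 1 to column $J+1$ is such a gate, with $A$ of rank one. It fixes the estimate from $B_R$ and the first $J+1$ columns, which by Eq.~(\ref{pyth}) is within $\eta$ of $g_R$. It thus moves $g_R$ by at most $2\eta$. Conjugating by maps that act on $x$ and $y$ separately shows that the same holds for every $A$ of rank one.

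The $\mathcal U_A$ represent the additive group of matrices, so $g_R=\sum_\Lambda v_\Lambda$ is an orthogonal sum of joint eigenvectors with eigenvalues $(-1)^{\tr\Lambda^TA}$. Take $A=ab^T$, with $a$ and $b$ independent and uniform in $\mathbb F_2^J$. For $\Lambda\ne0$ the probability that $a^T\Lambda b=1$ is at least $1/4$, and hence
\[
\sum_{\Lambda\ne0}\|v_\Lambda\|^2\le\Ex_{a,b}\|\mathcal U_{ab^T}\,g_R-g_R\|^2\le4\eta^2 .
\]
So $g_R$ is within $2\eta$ of the invariant vector $v_0$, and {\it every} $\mathcal U_A$ moves it by at most $4\eta$. In particular this is true of $(x,y)\mapsto(x,y+x)$, and by the same argument it is true of $(x,y)\mapsto(x+y,y)$. The exchange of $X$ and $X'$ is a product of three of these gates, and it carries $g_R$ to $g(X'B_R)$. This proves Eq.~(\ref{cols}).

The two regions $Q=XB_R$ and $Q'=X'B_{\bar R}$ are disjoint from each other and from $B_s$. Put $\gamma=\|g(Q)\|^2$ and $\theta=\|g(Q)-g(Q')\|$. By Eq.~(\ref{rows}), and Eq.~(\ref{cols}) applied to $\bar R$, one has $\Ex\,\theta\le19\epsilon$. For fixed $R$ the numbers $\gamma$ and $\theta$ do not depend on $f$, because any two choices of $f$ are conjugate under $SU(2^k)$, which acts transversally on $B$. Choose $2k$ pairwise anticommuting Pauli strings $f_a$ on $B_s$ (the Jordan--Wigner strings), and let $O_a\chi$ and $O'_a\chi$ be their estimates from $Q$ and $Q'$. For $G=\sum_af_aO_a$ and $G'=\sum_af_aO'_a$,
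\[
\br\chi,G\chi\kt=2k\gamma,\qquad\|G\chi-G'\chi\|\le2k\theta .
\]
When $a\ne b$ the operator $f_af_bO_aO'_b$ is anti-Hermitian, so that
\[
\mathrm{Re}\,\br G\chi,G'\chi\kt=\sum_a\br O_a\chi,O'_a\chi\kt\le2k .
\]
Thus $\|G\chi\|^2\le2k+2k\theta\|G\chi\|$, which implies $2k\gamma\le\|G\chi\|\le\sqrt{2k}+2k\theta$. Averaging over $R$ and using Eq.~(\ref{eps}),
\begin{equation}
\label{poor}
\varphi(j)\le\varphi(J)\le(2k)^{-1/2}+19\epsilon\le20/\sqrt k .
\end{equation}

To pass to entropies, let $X$ again have $j$ columns, let $Y$ be a column of $B$, and put $Q=XB_R$. Then
\[
\rho_{Y_sQ}-\pi\otimes\rho_Q=\tfrac12\sum_ff\otimes\tr_{Y_s}(f\rho_{Y_sQ}),
\]
the sum being over the three Pauli matrices on $Y_s$. The trace norm of $\tr_{Y_s}(f\rho_{Y_sQ})$ is the maximum of $\br f\chi,O\chi\kt=\mathrm{Re}\,\br g(Q),O\chi\kt$ over Hermitian $O$ on $Q$ with $\|O\|\le1$. The left side therefore has trace norm at most $3\|g(Q)\|$. By Eq.~(\ref{cont}) with $M=1$, concavity and Eq.~(\ref{poor}),
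\[
\Ex\,\Delta(Y_s|XB_R)\le\omega\big(3\sqrt{\varphi(j)}\big)\le\omega(14\,k^{-1/4}).
\]
This holds for every row $s$. For any set $R$ of rows, Eq.~(\ref{chain}) gives $\Delta(Y_R|X)\le\sum_{s\in R}\Delta(Y_s|XB_{R\setminus\{s\}})$. Averaging over $R$ of density $1/2$ proves Eq.~(\ref{half}).

The density is now raised. Let $u\le2/3$, let $L\ge1$ be an integer with $j+L+2\le m$, and put $\delta'=\delta(j+L+1,u)$. The claim is that
\begin{equation}
\label{boost}
\delta(j,3u/2)\le2\delta'+\omega(\sqrt{2\delta'})+4/L .
\end{equation}
Take a set $X_0$ of $j$ columns and further distinct columns $Y^0,Y^1,C^1,\dots,C^L$. The $L$ quantities $I(Y^0Y^1:C^l|X_0C^1\cdots C^{l-1})$ add up to at most $4N$. For some $l$, the column $C=C^l$ and the set $X=X_0C^1\cdots C^{l-1}$ therefore satisfy
\begin{equation}
\label{indep}
I(Y^0Y^1:C|X)\le4N/L .
\end{equation}
Independently for each row, put it in a set $U$ with probability $u/2$, in a set $V$ with probability $u$, and otherwise in neither. Then $R=U\cup V$ has density $3u/2$.

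Measure $C$ in the computational basis, with outcome $c$, and form a column $Z$ by selecting the qubit $Y_t^{c_t}$ in each row $t$. The transversal exchange of $Y^0$ and $Y^1$ controlled by $C$ leaves the state unchanged, so $ZX$ has the same state as $Y^0X$. Let $P=Y^0_UY^1_UZ_V$, which is selected from $Y^0Y^1$ using only the bits $c_V$. Then
\begin{equation}
\label{select}
\begin{split}
\Delta(Y^0_R|X_0)&\le\Delta(Z_R|Xc)\le\Delta(P|Xc)\\
&=\Delta(P|Xc_V)+I(P:c|Xc_V)\\
&\le\Delta(Pc_V|X)+4N/L .
\end{split}
\end{equation}
The second inequality holds because $Z_R$ is a subsystem of $P$ for each value of $c$. The last uses $I(P:c|Xc_V)\le I(Y^0Y^1:c|Xc_V)\le I(Y^0Y^1:c|X)$ and Eq.~(\ref{indep}).

The bits $c_V$ can be replaced by fair coins at little cost, by Marton's telescoping argument \cite{Marton,DMTL}. For fixed $U$ and $V$ let $\rho$ be the state of $c_VH$, where $H=Y^0Y^1X$, and let $\rho'=\pi\otimes\rho_H$. Then $\rho-\rho'=\sum_{t\in V}\Gamma_t$, with
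\[
\Gamma_t=\left(\rho_{c_{\le t}H}-\pi_{c_t}\otimes\rho_{c_{<t}H}\right)\otimes\pi_{c_{>t}},
\]
all row indices being restricted to $V$. Each $\Gamma_t$ has zero partial trace over $c_t$. Pinsker's inequality gives $\|\Gamma_t\|_1^2\le2\Delta(c_t|c_{<t}H)$, and so, by Eq.~(\ref{chain}) and the Cauchy--Schwarz inequality,
\[
\sum_t\|\Gamma_t\|_1\le wN,\qquad w=\sqrt{2\Delta(c_V|H)/N}.
\]
As $V$ has density $u$ and $H$ has at most $j+L+1$ columns, $\Ex\,w^2\le2\delta'$. The passage from $c_VY^0Y^1$ to $Pc_V$ is a product of channels, one for each row, and each has at most two output qubits. It does not increase $\|\Gamma_t\|_1$, and the image of $\Gamma_t$ has zero partial trace over the output of row $t$. Hence Eq.~(\ref{cont}) applies with $M=N$:
\begin{equation}
\label{coins}
\Delta(Pc_V|X)_\rho\le\Delta(Pc_V|X)_{\rho'}+N\omega(w).
\end{equation}
In the state $\rho'$ the bits are independent of the array. The deficit on the right is therefore the average, over fair coins $c_V$, of
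\[
\Delta(Y^0_{R_0}Y^1_{R_1}|X)\le\Delta(Y^0_{R_0}|X)+\Delta(Y^1_{R_1}|Y^0X),
\]
evaluated in $\chi$, where $R_a=U\cup\{t\in V:c_t=a\}$. On averaging over $U$ and $V$ as well, each $R_a$ has density $u/2+u/2=u$, so each of the two terms has mean at most $N\delta'$. Together with Eqs.~(\ref{select}) and (\ref{coins}) and the concavity of $\omega$, this proves Eq.~(\ref{boost}).

It remains to collect the estimates, none of which depends on $N$ or $\chi$. Let $r=m-2j$ be large. Equation~(\ref{half}) with $k=\lfloor\sqrt{r/5}\rfloor$ gives $\delta(j,1/2)\le r^{-1/8+o(1)}$. In Eq.~(\ref{boost}) take $L=\lfloor r/8\rfloor$, so that $m-2(j+L+1)\ge r/2$. The choice $u=1/2$ gives
\[
\delta(j,2/3)\le\delta(j,3/4)\le r^{-1/16+o(1)},
\]
and the choice $u=2/3$ then gives $\delta(j,1)\le r^{-1/32+o(1)}$. Since $\delta\le2$, it follows that $\delta(j,1)\le Kr^{-1/33}$ for all $r\ge1$. In Eq.~(\ref{sum}) one has $m-2i\ge j-i$ when $j\le m/2$, so the sum is at most $Kj^{32/33}$. This establishes Eq.~(\ref{entropy}), and with it Eq.~(\ref{main}).

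The same states share entanglement freely between groups of parties too. If two disjoint groups have $a\le b$ members, their joint state is supported on singlets with $(a+b)\ell$ columns. Equation~(\ref{entropy}) then gives $E_C\ge aN\ell\,(1-K\ell^{-1/33})$, against a maximum of $aN\ell$, however many parties have been discarded. The symmetry in Eq.~(\ref{singlet}) cannot be reduced to real gates or to Clifford gates. Real orthogonal gates fix a state with no entanglement between the columns, made by joining the rows in pairs with $|00\kt+|11\kt$ in every column. Clifford gates fix the product state in which each column is the uniform superposition of the words of one doubly even self-dual code \cite{NRS}. The first example is excluded by Eq.~(\ref{third}), and the second by the controlled exchanges.

To summarize, the limit in the question of Dennison and Wootters equals 1 for every number of parties, and this remains true with the entanglement cost in place of the entanglement of formation. It is attained by Slater determinants in which each party holds one internal degree of freedom of all the particles. The convergence proved is slow, as the dimension needed for a given accuracy is doubly exponential in $n$, and no attempt has been made to optimize the exponent $1/33$. It is left open whether much smaller dimensions suffice, and whether the term $Kj^{32/33}$ in Eq.~(\ref{entropy}) can be replaced by a constant.

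\end{document}
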